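\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\sm}{\wedge}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{On the spectrum $\bo\sm\tmf$ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Bailey, following Mahowald's work on $\bo\sm\bo$, described the $2$-completion of $\bo\sm\tmf$ in terms of integral Brown--Gitler spectra. This paper splits $\bo\sm\tmf$ itself, without localization or completion, into explicit $\bo$-modules indexed by the monomials $c_4^ac_6^b$. The same argument splits $\bo\sm\bo$. At the prime $2$ the splitting can be made multiplicative up to filtration, but at no prime can it be made multiplicative.
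\end{abstract}

\section{Introduction}

Spectra are neither localized nor completed unless we say so. ``Finite type'' includes being bounded below. Once a prime $p$ is fixed, $H=H\FF_p$, homology has coefficients in $\FF_p$, $q=2p-2$, and $\ell$ is the Adams summand of $\bu_{(p)}$, which is all of $\bu_{(2)}$ when $p=2$. We write $E(m)$ for the subalgebra of the Steenrod algebra $\SA$ generated by $Q_0,\dots,Q_m$. At $p=2$, $\SA(1)$ is the subalgebra generated by $\Sq^1$ and $\Sq^2$.

Let $B_p(n)$ be the $n$th integral Brown--Gitler spectrum at $p$. We use a finite model which is $S^0$ away from $p$, with $B_p(0)=S^0$. After completion at $2$, Mahowald~\cite{Mah} and Bailey~\cite{Bai} give the splittings
\[
\bo\sm\bo\simeq\bigvee_{j\ge0}\Sigma^{4j}\bo\sm B_2(j),\qquad
\bo\sm\tmf\simeq\bigvee_{a,b\ge0}\Sigma^{8a+12b}\bo\sm B_2(b).
\]
The pattern stops here: Davis and Mahowald~\cite{DM} showed that the corresponding algebraic splitting for $\tmf\sm\tmf$ is not realized (see also \cite{BOSS}). On the complex side, Kane~\cite{Kane} split $\ell\sm\ell$, Klippenstein split $\bu\sm BP\langle n\rangle$ (see \cite[\S1.2]{Tat}), and Tatum~\cite{Tat} treats $BP\langle2\rangle\sm BP\langle2\rangle$. Each of these results concerns one prime at a time, although $\bo$ and $\tmf$ are defined over the integers. Does $\bo\sm\tmf$ have a single splitting valid at all primes? If so, what are its summands?

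At $p$ the summands are governed by the modular forms $v_1$ and $v_2$, which change with $p$. The answer is nevertheless uniform. With the smash products running over all primes, put
\[
\Omega_\tmf=\bigvee_{a,b\ge0}\Sigma^{8a+12b}\bigwedge_pB_p\Bigl(\Bigl\lfloor\frac{6b}{p^3-p}\Bigr\rfloor\Bigr),\qquad
\Omega_\bo=\bigvee_{j\ge0}\Sigma^{4j}\bigwedge_pB_p\Bigl(\Bigl\lfloor\frac{2j}{p^2-p}\Bigr\rfloor\Bigr).
\]
In each smash product almost all factors are $S^0$. Our main result is the following.

\begin{theorem}\label{t:main}
There are equivalences of $\bo$-module spectra
\[
\bo\sm\Omega_\tmf\longrightarrow\bo\sm\tmf,\qquad \bo\sm\Omega_\bo\longrightarrow\bo\sm\bo .
\]
\end{theorem}

Completing at $2$ recovers the two splittings above. Iterating gives integral splittings of all the modules $\bo\sm\tmf^{\sm i}\sm\bo^{\sm j}$.

We use the algebraic part of \cite{Bai}, but not its topological part. The inductive step there cannot produce an equivalence (Remark~\ref{r:gap}), so our argument also supplies a proof of Bailey's theorem. The $p$-local complex statement that we need, Theorem~\ref{t:local}, is close to the results of Kane, Klippenstein and Tatum; we prove it directly from the $p$-series of a formal group. The use of lightning flashes and of rational divisibility goes back to Adams~\cite[III, \S\S16--17]{Ad}. The passage from local to global uses a device from the theory of the genus~\cite{Zab}.

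Section 2 identifies the mod $p$ homology of $\tmf$ with that of $\Omega_\tmf$ for every $p$. Section 3 realizes this identification over $\ell$, descends it to $\bo$, and assembles the primes. Section 4 reads off the $K$-homology of $\tmf$ and examines how far the splitting respects products.

\section{The algebraic splitting}

Fix a prime $p$. For $p$ odd, let $t_i$ and $\tau_i$ be the conjugates of Milnor's generators of $\SA_*$. For $p=2$, put $t_i=\zeta_i^2$ and $\tau_i=\zeta_{i+1}$, where $\zeta_i=\chi\xi_i$. The dual $C(m)$ of $\SA/\!/E(m)$ has a basis of monomials in $t_1,t_2,\dots$ and $\tau_{m+1},\tau_{m+2},\dots$ with no $\tau_i$ repeated. The derivations $Q_0,Q_1$ annihilate the $t_i$, and up to sign
\[
Q_0\tau_i=t_i,\qquad Q_1\tau_i=t_{i-1}^p\qquad(t_0=1).
\]
Give $t_i$ and $\tau_i$ weight $p^i$.

\begin{theorem}[Goerss, Jones, Mahowald~\cite{GJM}]
For $n\ge0$ there is a $p$-complete spectrum whose homology is the span of the monomials of weight at most $pn$ in $C(0)=H_*H\ZZ$.
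\end{theorem}

The cofiber of the bottom cell of this spectrum has finite $Q_0$-acyclic homology, so it is a finite $p$-torsion spectrum. Its attaching map therefore lifts uniquely from the $p$-complete sphere to $S^0$. We let $B_p(n)$ be the cofiber of the lift.

Let $L(e)$ be the lightning flash, the $E(1)$-module with basis $x_0,\dots,x_e,x'_1,\dots,x'_e$, where
\[
|x_i|=qi,\quad |x_i'|=qi+1,\quad Q_0x_i'=x_i,\quad Q_1x_i'=x_{i-1}.
\]
A finite $E(1)$-module whose $Q_0$- and $Q_1$-homologies are one-dimensional, in degrees $d$ and $d+qe$ with $e\ge0$, is the sum of $\Sigma^dL(e)$ and a free module \cite{Ad,AP,Mar}. Put $e_p(n)=\nu_p((pn)!)$. The next lemma is well known; we recall the proof to fix the indexing.

\begin{lemma}\label{l:C}
The $E(1)$-module $H_*B_p(n)$ is the sum of $L(e_p(n))$ and a free module. For $m\ge1$,
\[
C(m)\cong\FF_p[t_1,\dots,t_{m-1}]\otimes\bigoplus_{k\ge0}\Sigma^{2k(p^m-1)}H_*B_p(\lfloor k/p\rfloor).
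\]
\end{lemma}

\begin{proof}
Let $C_k$ be spanned by the monomials of weight $kp^m$ in $t_m,t_{m+1},\dots$ and $\tau_{m+1},\dots$. It is a submodule. The substitution $t_{m+i}\mapsto t_i$, $\tau_{m+i}\mapsto\tau_i$ lowers degree by $2k(p^m-1)$ and identifies $C_k$ with the part of $C(0)$ of weight at most $k$. This gives the decomposition.

The $Q_0$-homology of $\bigoplus C_k$ is $\FF_p[t_m]$, and its $Q_1$-homology is $\FF_p[t_m,t_{m+1},\dots]$ modulo the $p$th powers of the generators. Write $k=\sum k_ip^i$ in base $p$. The two homologies of $C_k$ are spanned by $t_m^k$ and $\prod t_{m+i}^{k_i}$. Their degrees differ by $2(k-\sum k_i)=q\nu_p(k!)$, and $\nu_p(k!)=e_p(\lfloor k/p\rfloor)$.
\end{proof}

Let $X$ be $\tmf$ or $\bo$, with $m=2$ or $m=1$ respectively. There is a $p$-local finite spectrum $Y$ with only even cells and an equivalence of $X$-modules $X\sm Y\simeq E$, where $E$ is the following $\mathcal E_\infty$-algebra over $X$:
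\[
\begin{array}{llll}
X=\bo,&\text{all }p:&E=\bu_{(p)},&E_*=\ZZ_{(p)}[u];\\
X=\tmf,&p=2:&E=\tmf_1(3),&E_*=\ZZ_{(2)}[a_1,a_3];\\
X=\tmf,&p=3:&E=\tmf_1(2),&E_*=\ZZ_{(3)}[a_2,a_4];\\
X=\tmf,&p\ge5:&E=\tmf_{(p)},&E_*=\ZZ_{(p)}[c_4,c_6].
\end{array}
\]
The first line is Wood's theorem. For the others see \cite{HL,Mat}.

Choose a $p$-typical orientation of $E$, so that $[p]_E(T)=\sum^F_{i\ge0}v_iT^{p^i}$ with $v_0=p$. Put $I=(p,v_1,\dots,v_m)$. The ring $W=E_*/I$ is finite. For $\bu$ this holds because $v_1\equiv u^{p-1}$ modulo $p$. In the other cases the formal group is that of a Weierstrass curve over $E_*$. In characteristic $p$ this curve is cuspidal only at the origin, and elsewhere it has height at most $2$.

Thus $p,v_1,\dots,v_m$ is a regular sequence, and $E_*$ is free over $\ZZ_{(p)}[v_1,\dots,v_m]$ on a homogeneous lift $\mathcal B\ni1$ of a basis of $W$. The top degree of $W$ is $\sum_{i=1}^m|v_i|$ minus the sum of the degrees of the generators of $E_*$. Hence
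\begin{equation}\label{e:top}
|\beta|<2(p^m+p-2)\le2(p^{m+1}-p^m)\qquad(\beta\in\mathcal B).
\end{equation}

\begin{lemma}\label{l:pseries}
The coefficient of $T^N$ in $[p]_E(T)$ lies in $I^{\lceil N/p^m\rceil}$.
\end{lemma}

\begin{proof}
The series satisfying this condition form a $T$-adically closed $E_*$-algebra, so it suffices to check the terms $v_iT^{p^i}$. This is clear for $i\le m$. For $i>m$, \eqref{e:top} shows that a homogeneous element outside $I^{p^{i-m}}$ has degree less than
\[
2(p^{i-m}-1)(p^m-1)+2(p^m+p-2)\le2(p^i-1)=|v_i|.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:HE}
As $E(1)$-modules, $H_*E\cong\bigoplus_{\beta\in\mathcal B}\Sigma^{|\beta|}C(m)$. Suppose that $y_1,y_2,\dots\in H_*E$ are $Q_1$-cycles mapping to $t_1,t_2,\dots$ under $H_*E\to\SA_*$. Then the products
\begin{equation}\label{e:mon}
\beta\,y_1^{a_1}y_2^{a_2}\cdots,\qquad \beta\in\mathcal B,\quad a_j<p\text{ for }j\ge m,
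\end{equation}
form a basis of the $Q_1$-homology of $H_*E$.
\end{lemma}

\begin{proof}
Let $P=BP/(p,v_1,\dots,v_m)$. By invariance of the ideals $(p,v_1,\dots,v_i)$, we have $\pi_*(P\sm E)=W[t_1,t_2,\dots]$. The map $P\to H$ is an isomorphism on homotopy below degree $2(p^{m+1}-1)$. By \eqref{e:top}, the Hurewicz map therefore embeds $W$ in $H_*E$.

Let $\bar E$ be the $E$-module $E/(p,v_1,\dots,v_m)$, which has homotopy $W$. Each $v_i$ has zero Hurewicz image, so it acts by zero on the homology of every $E$-module. Hence $H_*E$ injects into $H_*\bar E$, and additively $H_*\bar E\cong H_*E\otimes\Lambda(\tau_0,\dots,\tau_m)$. In particular $W$ injects into $H_*\bar E$. Cohomology classes $g_\beta$ dual to $\mathcal B$ then give $\bar E\simeq\bigvee\Sigma^{|\beta|}H$.

It follows that the $g_\beta$ generate $H^*E$ over $\SA$, and that $H^*E$ has the Poincar\'e series of $W\otimes\SA/\!/E(m)$. So $H^*E$ vanishes in odd degrees below $2p^{m+1}-1$, and \eqref{e:top} forces $Q_ig_\beta=0$ for $i\le m$. The resulting surjection $\bigoplus\Sigma^{|\beta|}\SA/\!/E(m)\to H^*E$ is an isomorphism, by comparing Poincar\'e series.

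The dual isomorphism has components $(g_\beta)_*$, and $g_1$ is the ring map $E\to H$. The composite of $g_\beta$ with multiplication by $\beta'\in\mathcal B$ is zero if $|\beta|<|\beta'|$, and is $\delta_{\beta\beta'}g_1$ if $|\beta|=|\beta'|$. Thus \eqref{e:mon} is related by a triangular matrix to the basis found in the proof of Lemma~\ref{l:C}.
\end{proof}

\begin{theorem}\label{t:alg}
For every prime $p$, $H_*X\cong H_*\Omega_X$ as $E(1)$-modules. For $p=2$ there is such an isomorphism of $\SA(1)$-modules.
\end{theorem}

\begin{proof}
Write $P_Z(s)=\sum_k\dim H_{2k}(Z;\QQ)\,s^k$. By Lemmas~\ref{l:C} and~\ref{l:HE}, $H_*E$ is a sum of modules $\Sigma^{2k}H_*B_p(n)$. Counting each with $s^k$, those with $n\ge r$ have generating function $s^{rp(p^m-1)}P_E(s)$.

In $\Omega_\tmf$ the index at $p$ is at least $r$ exactly when $6b\ge r(p^3-p)$. In $\Omega_\bo$ it is at least $r$ exactly when $2j\ge r(p^2-p)$. Since $6$ divides $p^3-p$ and $2$ divides $p^2-p$, the corresponding generating function for $\Omega_X$ is $s^{rp(p^m-1)}P_X(s)$.

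Now $P_E=P_XP_Y$, and $E(1)$ acts trivially on $H_*Y$. Therefore
\[
H_*\Omega_X\otimes H_*Y\cong H_*E\cong H_*X\otimes H_*Y.
\]
Modules of finite type decompose uniquely into indecomposables \cite[Ch.~11]{Mar}. Dividing the generating functions of their multiplicities by the Poincar\'e polynomial of $Y$ cancels the factor $H_*Y$.

The statement over $\SA(1)$ is due to Mahowald~\cite{Mah} for $\bo$ and to Bailey~\cite[\S2]{Bai} for $\tmf$.
\end{proof}

Bailey's isomorphism takes the summand $(a,b)$ onto $\zeta_1^{8a}$ times the span of the monomials of weight $8b$ in $\zeta_2^4,\zeta_3^2,\zeta_4,\dots$. Its summands therefore form a bigrading of the ring $H_*\tmf$.

\section{The topological splitting}

Let $R$ be one of $\ell$, $\bo_{(p)}$ and $\bo$. A map $f\colon F\to R\sm Z$ extends to an $R$-module map $R\sm F\to R\sm Z$. Through $R\to H$ it also induces $f_*\colon H_*F\to H_*Z$. For $F$ and $Z$ of finite type, the extension is an equivalence if $f_*$ is an isomorphism at each prime not inverted in $R$.

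We first work $p$-locally with modules over the $\mathcal E_\infty$-ring $\ell$ \cite{BR}. Here $\ell_*=\ZZ_{(p)}[v]$ with $v=u^{p-1}$. The homology $H_*^\ell M=\pi_*(H\sm_\ell M)$ of an $\ell$-module is an $E(1)$-module, and $H^\ell_*(\ell\sm Z)=H_*Z$. Let $\LL(e)$ be the $\ell$-module with cells $x_0,\dots,x_e$ in dimensions $0,q,\dots,qe$, and cells $x_i'$ attached along $px_i-vx_{i-1}$ for $1\le i\le e$. Its homology is $L(e)$. Call an $\ell$-module \emph{split} if it is a finite type wedge of even suspensions of modules $\LL(e)$ and arbitrary suspensions of $H$.

\begin{lemma}\label{l:flash}
\textup{(i)} Let $N$ be a finite type sum of even suspensions of modules $L(e)$. An endomorphism of $N$ which is bijective on $Q_1$-homology is bijective.

\textup{(ii)} If $M$ and $M'$ are split, every $E(1)$-linear map $H^\ell_*M\to H^\ell_*M'$ is induced by an $\ell$-module map. If $M$ is a wedge of suspensions of $H$, this holds for any $M'$.
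\end{lemma}

\begin{proof}
Consider a map $\theta\colon\Sigma^dL(e)\to\Sigma^{d'}L(e')$ with $d,d'$ even. Both $Q_0$ and $Q_1$ are injective on the odd part of the target. So $\theta x_i'$, $\theta x_i$ and $\theta x_{i-1}$ are all zero or all nonzero. A nonzero $\theta$ is thus a scalar multiple of an inclusion $x_i\mapsto x_{i+k}$, $x'_i\mapsto x'_{i+k}$. In particular $e\le e'$, and $d=d'$ if $e=e'$.

An endomorphism of $N$ is therefore block triangular with respect to $e$. Its diagonal blocks are matrices over $\FF_p$ indexed by the pairs $(d,e)$. The same matrices are the diagonal blocks of the map on $Q_1$-homology, which proves (i).

The inclusions above are induced by inclusions of subcomplexes. Finally, $H=\ell/(p,v)$ is a finite $\ell$-module, self-dual up to suspension, whose homology is free of rank one. So for any $M$, the group $[M,\Sigma^jH]_\ell$ is dual to $H^\ell_jM$, and $[\Sigma^jH,M]_\ell=H^\ell_{j+2p}M$. These are the corresponding groups of $E(1)$-linear maps, which proves (ii).
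\end{proof}

\begin{lemma}\label{l:crit}
Let $Z$ be of finite type, with $H_*Z$ the sum of a free module and $N=\bigoplus_i\Sigma^{d_i}L(e_i)$, all $d_i$ even. Suppose there are classes $z_i\in\ell_{d_i+qe_i}Z$ such that $z_i$ is divisible by $v^{e_i}$ in $\ell_*Z\otimes\QQ$, and whose Hurewicz images form a basis of the $Q_1$-homology. Then $\ell\sm Z$ is split.
\end{lemma}

\begin{proof}
The $Q_0$-homology is even, so there are no higher Bocksteins and $p$ annihilates the torsion of $H_*(Z;\ZZ_{(p)})$. Let $z\in\ell_*Z$ be rationally divisible by $v^e$, with $e>0$. Its image in $H_*(Z;\ZZ_{(p)})$ is torsion, so $pz=vz'$ for some $z'$. Since $v$ is injective on $\ell_*Z\otimes\QQ$, the class $z'$ is rationally divisible by $v^{e-1}$.

Iterating gives maps $\Sigma^{d_i}\LL(e_i)\to\ell\sm Z$ sending $x_{e_i}$ to $z_i$. Their wedge is an isomorphism on $Q_1$-homology. By Lemma~\ref{l:flash}(i) it maps isomorphically to $N$ modulo the free summand. By Lemma~\ref{l:flash}(ii) we can add a wedge of suspensions of $H$ mapping isomorphically to the free summand. The result is a homology isomorphism, hence an equivalence.
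\end{proof}

The lemma applies to $B_p(n)$. In positive filtration the Adams spectral sequence for $\ell_*B_p(n)$ is concentrated in even stems, so the class $x_{e_p(n)}$ survives. It is rationally divisible by $v^{e_p(n)}$ because $\ell_*B_p(n)\otimes\QQ=\QQ[v]$. Hence $\ell\sm B_p(n)$ and $\ell\sm\Omega_X$ are split. To apply the lemma to $E$, we modify the isomorphism between the formal groups of $E$ and $\bu$ by a multiple of $p$.

\begin{proposition}\label{p:key}
There are classes $y_j\in\bu_{2(p^j-1)}E$ for $j\ge1$, mapping to $t_j\in\SA_*$, such that for $j\ge m$ the class $y_j$ is divisible by $u^{p^{j-m}-1}$ in $\bu_*E\otimes\QQ$.
\end{proposition}

\begin{proof}
Let $R$ be the even part of $\bu_*E$. Let $\varphi(T)=\sum\varphi_NT^N\in R[[T]]$ express the orientation of $\bu$ in terms of that of $E$. It is a strict isomorphism, and $\varphi_{p^j}$ maps to $t_j$ in $\SA_*$. Put
\[
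\psi(T)=[p]_\bu(\varphi(T))=\varphi([p]_E(T)),\qquad\text{so that}\qquad 1+u\psi=(1+u\varphi)^p .
\]
Modulo $\mathfrak a=(p,u^{p-1})$ the series $[p]_\bu$ vanishes. So does $[p]_E$, since $\varphi$ is invertible. Thus $IR\subset\mathfrak a$. With $r=\lceil N/p^m\rceil$, Lemma~\ref{l:pseries} gives
\[
\psi_N\in\mathfrak a^r\subset(p^2,u^{r-1}).
\]
Choose a homogeneous $\delta\in TR[[T]]$ such that $\psi'=\psi+p^2\delta$ satisfies $u\psi'_N\in u^{\lceil N/p^m\rceil}R$ for all $N$. Then $1+u\psi'=(1+u\psi)(1+p^2u\varepsilon)$, where $\varepsilon=\delta/(1+u\psi)$. Define
\[
\varphi'=\varphi+(1+u\varphi)\sum_{k\ge1}\binom{1/p}{k}p^{2k}u^{k-1}\varepsilon^k .
\]
The rational number $\binom{1/p}{k}p^{2k}$ has valuation $k-\nu_p(k!)\ge1$. So $\varphi'$ has coefficients in $R$, and $\varphi'\equiv\varphi$ modulo $p$. Over $R\otimes\QQ$,
\[
1+u\varphi'=(1+u\varphi)(1+p^2u\varepsilon)^{1/p}=(1+u\psi')^{1/p}.
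\]
The series whose $N$th coefficient is divisible by $u^{\lceil N/p^m\rceil}$ for all $N$ form a closed $\QQ$-subalgebra of $(R\otimes\QQ)[[T]]$. It contains $u\psi'$, and hence $u\varphi'$. As $u$ is not a zero divisor in $R\otimes\QQ=\QQ[u]\otimes E_*$, we may take $y_j=\varphi'_{p^j}$.
\end{proof}

\begin{theorem}\label{t:local}
Every $E(1)$-linear map $H_*\Omega_X\to H_*X$ is induced by a map $\Omega_X\to\ell\sm X$.
\end{theorem}

\begin{proof}
Form the products \eqref{e:mon} in $\bu_*E$, using the classes of Proposition~\ref{p:key}. For such a product $z$, put $k=\sum_{j\ge m}a_jp^{j-m}$. Then $z$ is rationally divisible by
\[
u^{\sum_{j\ge m}a_j(p^{j-m}-1)}=v^{\nu_p(k!)}.
\]
Its degree is $d+q\nu_p(k!)$, where $\Sigma^dL(\nu_p(k!))$ is the lightning flash of $H_*E$ indexed by $(\beta,a_1,\dots,a_{m-1},k)$ in Lemmas~\ref{l:C} and~\ref{l:HE}. The projection $\bu_{(p)}\to\ell$ preserves Hurewicz images and commutes with $v$. So Lemmas~\ref{l:HE} and~\ref{l:crit} show that $\ell\sm E$ is split.

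Since $Y$ has only even cells, $\ell\sm Y$ is free, and $\ell\sm X$ is a retract of $\ell\sm E$. Compose the given map with the inclusion into $H_*E$, realize the composite by Lemma~\ref{l:flash}(ii), and apply the retraction.
\end{proof}

For odd $p$, the spectrum $\ell$ is a summand of $\bo_{(p)}$ containing the unit, so nothing more is needed. At $p=2$ we must descend from $\bu$ to $\bo$.

Let $\bar I$ be the desuspension of the augmentation ideal of $\SA(1)$, and let $J=\Sigma^{-2}\SA(1)/\SA(1)\Sq^3$ be the Joker. Both are stably invertible, $J$ is self-dual, and $J\otimes J$ is stably trivial \cite{AP}. Modulo Eilenberg--Mac~Lane spectra, $\bo\sm B_2(n)$ is an Adams cover of $\bo$ or $\mathrm{bsp}$, according to the parity of $n$ \cite{DGM,Mah}. We use the algebraic form of this result, the stable equivalence
\[
H^*B_2(n)\simeq\bar I^{\otimes e_2(n)}\otimes J^{\otimes n}.
\]
Call a finite $\SA(1)$-module \emph{aligned} if it is stably equivalent to $\Sigma^{8k}\bar I^{\otimes r}$ or to $\Sigma^{8k+4}\bar I^{\otimes r}\otimes J$ for some $k,r\in\ZZ$. Aligned modules are closed under tensor products and duals. The cohomology of each wedge summand of $\Omega_X$ is aligned.

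\begin{lemma}\label{l:aligned}
Let $Z$ be a $2$-local spectrum of finite type whose cohomology is a direct sum of aligned modules. The Hurewicz map $\bo_*Z\to H_*Z$ is injective on $\bo_{-2}Z$ and on the torsion subgroup of $\bo_0Z$.
\end{lemma}

\begin{proof}
In positive filtration $\Ext_{\SA(1)}$ agrees with Tate cohomology. There, tensoring with $\bar I$ shifts filtration and preserves stems. It is thus enough to know the Tate cohomology of $M=\FF_2$ and $M=\Sigma^4J$, each of which is self-dual up to an $8$-fold suspension.

Their ordinary charts are those of $\bo$ and of its $1$-connected cover. These occupy the stems congruent to $0,1,2,4$ modulo $8$. They consist of $h_0$-towers in stems congruent to $0$, and are finite in stems congruent to $1$ or $2$. Tate duality pairs $\widehat{\Ext}{}^{s,t}(M,\FF_2)$ with $\widehat{\Ext}{}^{-1-s,-6-t}(DM,\FF_2)$, and hence the stem $n$ with the stem $-5-n$. So negative filtrations contribute only to stems congruent to $3,2,1,7$, and contribute a finite group to each stem congruent to $1$.

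In positive filtration, the Adams $E_2$-term for $\bo_*Z$ is therefore zero in the stem $-2$, free of $h_0$-torsion in the stem $0$, and finite in the stem $1$. The first claim follows. Every class in the stem $1$ is $h_0$-torsion, so no differential hits the stem $0$. A nonzero element of $\bo_0Z$ of positive filtration thus has infinite order.
\end{proof}

\begin{corollary}\label{c:real}
At $p=2$, every $\SA(1)$-linear map $H_*\Omega_X\to H_*X$ is induced by a map $\Omega_X\to\bo_{(2)}\sm X$.
\end{corollary}

\begin{proof}
Let $F$ be a wedge summand of $\Omega_X$, and put $Z=DF\sm X_{(2)}$. By Theorem~\ref{t:alg}, Lemma~\ref{l:aligned} applies to $Z$. The given map restricts to an $\SA(1)$-invariant class $h\in H_0Z$. By Theorem~\ref{t:local}, $h$ is the Hurewicz image of some $f\in\bu_0Z$.

In the cofiber sequence $\bo\to\bu\xrightarrow{\partial}\Sigma^2\bo$, the composite of $\partial$ with $\Sigma^2\bo\to\Sigma^2H$ is $\Sq^2$ applied to the bottom class of $\bu$. Since $\Sq^2$ annihilates $h$, the class $\partial f\in\bo_{-2}Z$ has zero Hurewicz image. So $\partial f=0$, and $f$ lifts to $\bo_0Z$.
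\end{proof}

It remains to assemble the primes.

\begin{proposition}\label{p:glue}
Let $Z$ and $\Omega=\bigvee F_\alpha$ be of finite type. Assume that each $F_\alpha$ is a finite spectrum whose lowest integral homology group is $\ZZ$, in degree $d_\alpha$, and whose higher homology groups are finite. If for every prime $p$ there is a map $f^p\colon\Omega\to\bo_{(p)}\sm Z$ inducing an isomorphism on mod $p$ homology, then $\bo\sm\Omega\simeq\bo\sm Z$ as $\bo$-modules.
\end{proposition}

\begin{proof}
Fix $d$, and let $F_1,\dots,F_r$ be the summands with $d_\alpha=d$. Put
\[
\Lambda=H_d(Z;\ZZ)/\text{torsion}\cong\ZZ^r,\qquad G_i=[F_i,\bo\sm Z].
\]
The groups $G_i$ are finitely generated, and $G_i\otimes\ZZ_{(p)}=[F_i,\bo_{(p)}\sm Z]$. Evaluation on the bottom homology class defines $\lambda\colon G_i\to\Lambda$. This map is rationally surjective, so its cokernel is finite.

Let $S_d$ be the finite set of primes dividing the order of one of these cokernels, or of the torsion in one of the groups $H_*(F_i;\ZZ)$. Let $c$ be their product. Choose a multiple $N$ of $c$, with no prime factor outside $S_d$, such that $N\Lambda\subset\lambda(cG_i)$ for all $i$.

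For every $p$, the classes $\lambda(f^p|F_i)$ form a basis of $\Lambda_{(p)}$. For $p\in S_d$, multiply $f^p|F_1$ by a unit of $\ZZ_{(p)}$ so that this basis has determinant $1$ relative to a fixed basis of $\Lambda$. By the Chinese remainder theorem there are $g_i\in G_i$ congruent to $f^p|F_i$ modulo $N$ for all $p\in S_d$. The matrix of the $\lambda g_i$ then lies in $SL_r(\ZZ/N)$. Since $SL_r(\ZZ)\to SL_r(\ZZ/N)$ is surjective, $\Lambda$ has a basis congruent to $(\lambda g_i)$ modulo $N\Lambda$. By the choice of $N$, this basis has the form $\lambda(g_i+ch_i)$ with $h_i\in G_i$. Define $f|F_i=g_i+ch_i$. Doing this for every $d$ gives $f\colon\Omega\to\bo\sm Z$.

Now fix $p$. The rescaled map $f^p$ is still a mod $p$ homology isomorphism. Let $U_d\subset H_*\Omega$ be the mod $p$ homology of the summands with $d_\alpha=d$, and put $\theta=(f^p_*)^{-1}f_*$. If $p\in S_d$, then $\theta$ is the identity on $U_d$. If $p\notin S_d$, then $U_d$ is concentrated in degree $d$, so $\theta U_d\subset\bigoplus_{d'\le d}U_{d'}$. In this case the component $U_d\to U_d$ is the reduction of the matrix comparing two bases of $\Lambda_{(p)}$. Hence $\theta$ is triangular with invertible diagonal blocks, and $f_*$ is an isomorphism at every prime.
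\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each $p$ choose an isomorphism as in Theorem~\ref{t:alg}. Theorem~\ref{t:local} for odd $p$, and Corollary~\ref{c:real} for $p=2$, realize it by a map $\Omega_X\to\bo_{(p)}\sm X$. Apply Proposition~\ref{p:glue}.
\end{proof}

\begin{remark}
At each prime the indices occurring in a given dimension are forced by the $E(1)$-module $H_*X$. The way they are matched between different primes is not forced. By Proposition~\ref{p:glue}, one may permute the factors $B_p(n)$ among the summands with the same bottom dimension, independently for each $p$.
\end{remark}

\section{The $\bo$-homology of $\tmf$}

Let $B(b)$ be the smash product occurring in $\Omega_\tmf$. Theorem~\ref{t:main} gives
\[
\bo_*\tmf\cong\bigoplus_{a,b\ge0}\Sigma^{8a+12b}\bo_*B(b)
\]
over the integers. After complexification it determines the denominators in the Chern character of $\tmf$. Put
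\[
N_b=\prod_pp^{\,e_p(\lfloor6b/(p^3-p)\rfloor)},\qquad\mu(r)=\prod_pp^{\lfloor r/(p-1)\rfloor},
\]
and let $K$ denote periodic complex $K$-theory.

\begin{corollary}
The group $K_0\tmf$ has a basis $\{g_{a,b}\}$ with the following properties. The Chern character of $g_{a,b}$ vanishes above dimension $8a+12b$, and the components of the classes $N_bg_{a,b}$ in that dimension form a basis of $H_*(\tmf;\ZZ)$ modulo torsion. The image of $\bu_{2n}\tmf$ in $K_{2n}\tmf\cong K_0\tmf$ has basis
\[
\frac{N_b}{\gcd(N_b,\mu(n-4a-6b))}\,g_{a,b},\qquad 4a+6b\le n .
\]
\end{corollary}

\begin{proof}
Let $\iota$ be the class of the bottom cell. Since $\ell\sm B_p(k)$ is split, $\bu_{2r}B_p(k)_{(p)}$ modulo torsion is generated for $r\ge0$ by $p^{-\min(e_p(k),\lfloor r/(p-1)\rfloor)}u^r\iota$. The torsion is annihilated by a power of $u$. So $K_0B(b)$ is generated by $\iota/N_b$, and we take $g_{a,b}$ to be the image of this generator under the splitting.
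\end{proof}

We turn to products.

\begin{lemma}\label{l:D}
For every prime $p$, the ring $D=K_0(\tmf)/p$ is reduced and is finite over its subring of $p$th powers. It is not a finitely generated $\FF_p$-algebra.
\end{lemma}

\begin{proof}
Since $E\simeq\tmf\sm Y$, the ring $D'=K_0(E)/p$ is a free $D$-module of finite positive rank. By Landweber exactness of $K$, it classifies strict isomorphisms in characteristic $p$ between the formal group law of $E$ and the multiplicative law. Such an isomorphism forces $v_1=1$. The ring $R_0=E_*/(p,v_1-1)$ is smooth over $\FF_p$ by Euler's relation, because $v_1$ is homogeneous of weight $p-1$. Lazard's calculation of the isomorphisms between laws of height one \cite[A2.2]{Rav} gives
\[
D'=R_0[w_1,w_2,\dots]/(w_j^p-w_j-h_j),\qquad h_j\in R_0[w_1,\dots,w_{j-1}].
\]
Thus $D'$ is a strictly increasing union of finite \'etale $R_0$-algebras. It is reduced and not finitely generated. The relations $w_j=w_j^p-h_j$ show that it is generated by $R_0$ and its $p$th powers, so it is finite over $D'^p$.

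As a subring of $D'$, the ring $D$ is reduced. It is not finitely generated, since $D'$ is finite over it. Finally, $D'$ is finite over $D'^p$, which is finite over $D^p$, and $D$ is a quotient $D$-module of $D'$.
\end{proof}

\begin{theorem}\label{t:mult}
\textup{(i)} The $2$-local splitting of $\bo\sm\tmf$ can be chosen so that the product of two summands, with bottom cells in dimensions $d$ and $d'$, factors through the wedge of the summands with bottom cell in dimension at most $d+d'$.

\textup{(ii)} For no prime $p$ is there a splitting of $\bo_{(p)}$-modules $\bo_{(p)}\sm\tmf\simeq\bigvee_{i\ge0}M_i$, with $M_0$ a finite module, in which the product carries $M_i\sm M_j$ into $M_{i+j}$ for all $i$ and $j$.
\end{theorem}

\begin{proof}
For (i), realize Bailey's isomorphism by Corollary~\ref{c:real}. Let $F$, $F'$, $F''$ be summands of $\Omega_\tmf$ with bottom dimensions $d$, $d'$ and $d''>d+d'$. The component $F\sm F'\to\bo_{(2)}\sm F''$ of the product is rationally zero, so it has finite order. It is zero on homology, because the summands form a bigrading of the ring $H_*\tmf$. It is therefore null, by Lemma~\ref{l:aligned} applied to $D(F\sm F')\sm F''$.

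For (ii), such a splitting would make $D$ a nonnegatively graded ring with finite-dimensional part of degree zero. Let $D_+$ be the ideal of positive degree. By Lemma~\ref{l:D}, the quotient of $D$ by the ideal generated by $p$th powers of elements of $D_+$ is finite-dimensional. Hence so is $D_+/D_+^2$. Then $D$ is finitely generated, contrary to the same lemma.
\end{proof}

We have proved (i) only at the prime $2$.

\begin{remark}\label{r:gap}
Let $n$ be a power of $2$. In \cite[\S3]{Bai} (we refer to the arXiv version), the map on $\Sigma^{24n}B_2(2n)$ is obtained by extending the square of the map $g$ on $\Sigma^{12n}B_2(n)$ along a $\bo$-module pairing
\[
\bo\sm B_2(n)\sm B_2(n)\longrightarrow\bo\sm B_2(2n)
\]
of degree one on the bottom cell. No such extension exists when $g$ is part of a splitting. Indeed, $y=g_*(2^{-e_2(n)}\iota)$ is then nonzero in $D$. Since $e_2(2n)=2e_2(n)+1$, an extension would make $y^2$ twice the image of $2^{-e_2(2n)}\iota$. This is impossible because $D$ is reduced. For the same reason, the ring structure of $\bo\sm\tmf$ is not induced by the pairings, as is asserted in \cite[\S4]{Bai}. The statement of Bailey's main theorem is correct, being the $2$-completion of Theorem~\ref{t:main}.
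\end{remark}

\begin{remark}
Because Theorem~\ref{t:main} is an equivalence of $\bo$-modules, it also describes the operations from $\tmf$ to $\bo$ over the integers:
\[
\bo^*\tmf\cong\prod_{a,b\ge0}\bo^*\bigl(\Sigma^{8a+12b}B(b)\bigr).
\]
By \cite{DM}, the Brown--Gitler splitting fails when the first factor $\bo$ is replaced by $\tmf$. We do not know whether it holds for an intermediate ring such as $\tmf_0(3)$.
\end{remark}

\end{document}
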